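# On the injectivity of the rigid analytic regulator modulo powers of the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pál's theorem that the rigid analytic regulator on the $K_2$ of a fibred surface of characteristic $p$ is injective modulo $p^n$. We reduce the underlying reciprocity law to the chain rule, so that Kato's residue homomorphism and the Contou-Carrère symbol are not needed. We also prove the required case of the Bloch–Gabber–Kato theorem directly.

## 1. Introduction and statement of the result

**Motivation 1.1.** The rigid analytic regulator, constructed by Pál in [10], attaches a harmonic cochain to each element of the $K_2$ of a Mumford curve. The main theorem of [11] says that in characteristic $p$ this map is injective modulo every power of $p$. It is a function field counterpart of the injectivity which Bloch and Beilinson conjectured for the complex regulator.

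The proof in [11], the only one known to us, rests on a reciprocity law expressing the logarithmic derivative of the regulator as the residue of a two-form. In characteristic zero this formula goes back to Osipov [9]; see also Asakura [1]. To obtain it, Pál extends the regulator to a two-dimensional local field, where it becomes Kato's residue homomorphism. He compares this with the Contou-Carrère symbol over Artinian rings, checks the law for that symbol on seven kinds of pairs, and passes to a limit. He then studies residues on all infinitesimal neighbourhoods of the components of the special fibre, and concludes with the Bloch–Gabber–Kato theorem.

We keep Pál's idea of passing through two-forms, as well as his final induction on $n$. The rest is replaced by three observations.

1. By continuity, the reciprocity law need only be checked for two polynomials whose product is separable. Their roots can be differentiated, and the law becomes the chain rule.
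2. To find a non-zero residue of a two-form, it is enough to look at its leading term along one component of the fibre. This term is a non-zero differential on a projective line, so it has a pole.
3. The required case of the Bloch–Gabber–Kato theorem follows by deforming a sum of symbols along the affine line.

**Notation 1.2.** Throughout, $\mathbf k$ is a perfect field of characteristic $p>0$, and $\pi:\mathfrak X\to B$ is a fibration of a regular irreducible projective surface over a smooth irreducible projective curve, both over $\mathbf k$. Fix a closed point $\infty\in B$ with residue field $\mathbf f$, and a rational function $x$ on $B$ with a simple zero there. The completion of $\mathbf k(B)$ at $\infty$ is $F=\mathbf f((x))$.

We assume that the fibre $\mathfrak X_\infty$ is totally degenerate. This means that it is reduced, its components are projective lines over $\mathbf f$, and its singularities are $\mathbf f$-rational ordinary double points. Thus $X=\mathfrak X\times_B\operatorname{Spec}F$ is a Mumford curve.

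Let $\Gamma$ be the dual graph of $\mathfrak X_\infty$. Its oriented edges are the pairs $e=(C,s)$, where $C$ is a component and $s\in C$ is a double point. For an abelian group $G$, the group $\mathcal H(\Gamma,G)$ of harmonic cochains consists of the $G$-valued functions on edges which change sign with the orientation and sum to zero over the edges leaving each vertex.

Finally, $\mathfrak U\subset\mathfrak X$ is the complement of finitely many closed fibres, one of which is $\mathfrak X_\infty$. The regulator, recalled in 2.3, is a homomorphism
$$\{\cdot\}:H^0(\mathfrak U,K_{2,\mathfrak U})\longrightarrow\mathcal H(\Gamma,F^*).$$

**Theorem 1.3** (Pál [11, Theorem 1.5]). *For every natural number $n$ the regulator induces an injection*
$$H^0(\mathfrak U,K_{2,\mathfrak U})/p^nH^0(\mathfrak U,K_{2,\mathfrak U})\longrightarrow\mathcal H\big(\Gamma,F^*/(F^*)^{p^n}\big).$$

In [11] the divisor $\mathfrak X-\mathfrak U$ is also assumed to have normal crossings. We do not need this.

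**Contents 1.4.** Chapter 2 recalls the definitions, and chapter 3 proves the reciprocity law. Chapter 4 treats the kernel of the differential symbol. A reader who accepts the Bloch–Gabber–Kato theorem, as [11] does, can skip its proof. Theorem 1.3 is proved in chapter 5. No result proved in [11] is used.

## 2. Review of the regulator and the differential symbol

**Notation 2.1.** We write the $K_2$ of a field additively and denote its symbols by $f\otimes g$. The tame symbol of a discrete valuation sends $u\otimes t$ to $\bar u$ when $u$ is a unit and $t$ is a uniformizer. Differentials are absolute; since $\mathbf k$ is perfect, they agree with differentials over $\mathbf k$. The differential symbol is the homomorphism on $K_2$ given by
$$\operatorname{dlog}^2(f\otimes g)=\frac{df}{f}\wedge\frac{dg}{g}.$$

The surface $\mathfrak X$ is smooth over $\mathbf k$. Let $L$ be its function field. By Quillen's Gersten resolution [12, §7, 5.8 and 5.11],
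$$H^0(\mathfrak U,K_{2,\mathfrak U})=\{\xi\in K_2(L):\ \xi\text{ has trivial tame symbol along every prime divisor of }\mathfrak U\}.\tag{1}$$

**Definition 2.2.** For a non-zero $q\in\mathbf f[z]$ with $q(0)=0$, let $Y$ be the affinoid $\{|z|\le1,\ |q(z)|=1\}$. It is the complement in the projective line of finitely many open residue discs, one of which is $\Delta=\{|z|<1\}$. Its ring of holomorphic functions over $F$ is
$$\mathcal O(Y)=\mathbf f[z,1/q]((x)),$$
and the supremum norm is the $x$-adic norm. The regulator at $\Delta$ is the pairing
$$\{\cdot,\cdot\}_\Delta:\mathcal O(Y)^*\times\mathcal O(Y)^*\to F^*$$
characterized by the following properties [10, 2.2 and 2.3]:

(i) it is bimultiplicative and continuous;

(ii) if $f$ and $g$ are rational functions of $z$, then $\{f,g\}_\Delta$ is the product of the tame symbols of $f\otimes g$ at the geometric points of $\Delta$.

**Definition 2.3.** Let $e=(C,s)$ be an edge. The points of $X$ which reduce to points of $C$ other than double points form an affinoid. A function $z$ lifting a coordinate of $C$ identifies it with the complement of finitely many residue discs in the projective line. For each $e$ we fix such a $z$ whose reduction vanishes at $s$. The completion of $L$ along $C$ is then $\mathbf f(z)((x))$.

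Given $\xi=\sum f_i\otimes g_i$ in the group (1), choose $q$ so that $Y$ lies in this affinoid and contains no zero or pole of any $f_i$ or $g_i$. Then
$$\{\xi\}(e)=\prod_i\{f_i,g_i\}_\Delta .$$
That this is independent of the choices, and defines a homomorphism into $\mathcal H(\Gamma,F^*)$, is part of the construction of the regulator [10, chapters 3 and 5].

**Lemma 2.4.** *Let $R$ be the local ring of a prime divisor on a smooth $\mathbf k$-variety, and let $\xi\in K_2(\operatorname{Frac}R)$. Then $\operatorname{dlog}^2\xi$ lies in $\Omega^2_R$ if and only if the tame symbol of $\xi$ is a $p$-th power.*

**Proof.** Let $t$ be a uniformizer. As $t\otimes t=(-1)\otimes t$, we can write $\xi=u\otimes t+\sum u_i\otimes v_i$ with $u,u_i,v_i\in R^*$. The tame symbol is $\bar u$, and $\operatorname{dlog}^2\xi\in\Omega_R^2$ if and only if $du\wedge dt\in t\Omega^2_R$.

The divisor is generically smooth, so $dt$ is part of a basis of the free module $\Omega^1_R$. The last condition therefore says that $d\bar u=0$ in $\Omega^1_{R/tR}=\Omega^1_R/(t\Omega^1_R+R\,dt)$. This holds exactly when $\bar u$ is a $p$-th power. $\square$

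## 3. The reciprocity law and the chain rule

**Notation 3.1.** The field $S=\mathbf f((z))((x))$ contains $\mathcal O(Y)$. Collecting powers of $z$, we view its elements as the series $\sum_{j\in\mathbb Z}c_jz^j$ whose coefficients $c_j\in F$ are bounded and tend to $0$ as $j\to-\infty$. Let $\operatorname{Res}:S\to F$ be the $F$-linear map which takes the coefficient $c_{-1}$.

Subscripts $x$ and $z$ denote termwise partial derivatives. These and $\operatorname{Res}$ are $x$-adically continuous. A prime denotes $d/dx$ on $F$, and also its unique extension to any finite separable extension of $F$. For $f,g\in S^*$ put
$$J(f,g)=\frac{f_xg_z-f_zg_x}{fg}.$$

**Proposition 3.2.** *Let $f,g\in\mathcal O(Y)^*$ and $c=\{f,g\}_\Delta$. Then $c'/c=\operatorname{Res}J(f,g)$.*

**Proof.** Both sides are continuous, and turn products into sums in each variable. The ring $F[z,1/q]$ is dense in $\mathcal O(Y)$, the group $\mathcal O(Y)^*$ is open, and $q$ is a unit. Hence we may assume that $f,g\in F[z]$. The discriminant of $fg$ is a non-zero polynomial in the coefficients of $f$ and $g$. After an arbitrarily small change of these coefficients, we may therefore assume that $fg$ has only simple roots.

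The splitting field $E$ of $fg$ is now separable over $F$, and 2.2(ii) reads
$$c=\prod_{g(a)=0,\ |a|<1}f(a)\ \cdot\prod_{f(a)=0,\ |a|<1}g(a)^{-1}.$$
The rational function $J(f,g)$ is a polynomial plus $\sum_a r_a/(z-a)$, where $a$ runs through the roots of $fg$. If $g(a)=0$, then differentiating this equation gives $a'=-g_x(a)/g_z(a)$. Hence
$$r_a=\frac{f_x(a)g_z(a)-f_z(a)g_x(a)}{f(a)g_z(a)}=\frac{f_x(a)+f_z(a)a'}{f(a)}=\frac{(f(a))'}{f(a)}.$$
By antisymmetry, $r_a=-(g(a))'/g(a)$ if $f(a)=0$. Thus $c'/c=\sum_{|a|<1}r_a$.

In the ring of series of 3.1 with coefficients in $E$, we have
$$\frac1{z-a}=\sum_{j\ge0}a^jz^{-j-1}\quad\text{if }|a|<1,\qquad \frac1{z-a}=-\sum_{j\ge0}a^{-j-1}z^j\quad\text{if }|a|\ge1 .$$
So $\operatorname{Res}J(f,g)$ also equals $\sum_{|a|<1}r_a$. $\square$

**Definition 3.3.** An edge $e$ gives an embedding $L\subset\mathbf f(z)((x))\subset S$. The two partial derivatives define an $L$-linear map
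$$\Omega^2_L\to S,\qquad\omega\mapsto\omega_e,\qquad (df\wedge dg)_e=f_xg_z-f_zg_x .$$
Put $\operatorname{Res}_e\omega=\operatorname{Res}(\omega_e)$. Applying Proposition 3.2 to each factor in 2.3, we get
$$\frac{(\{\xi\}(e))'}{\{\xi\}(e)}=\operatorname{Res}_e(\operatorname{dlog}^2\xi)\qquad\text{for all }\xi\in H^0(\mathfrak U,K_{2,\mathfrak U}).\tag{2}$$

## 4. The kernel of the differential symbol

**Notation 4.1.** We use four classical facts.

(a) (Milnor [8, 2.2 and 2.3].) The tame symbols at the monic irreducible polynomials $Q$ give an exact sequence
$$0\to K_2(L)\to K_2(L(T))\to\bigoplus_Q(L[T]/Q)^*\to0 .$$
For $\tau\in L$, taking the leading coefficients of both entries of a symbol defines a homomorphism $\operatorname{sp}_\tau:K_2\big(L((T-\tau))\big)\to K_2(L)$.

(b) (Bass–Tate [2, I.5]; see also [4, 7.3].) For a finite Galois extension $M/M_0$ there is a transfer $N:K_2(M)\to K_2(M_0)$. The image of $N\eta$ in $K_2(M)$ is the sum of the Galois conjugates of $\eta$.

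(c) (Cartier; see [7, 7.2].) For a function field $M$ over $\mathbf k$ there is an additive map $\Omega^2_M\to\Omega^2_M/d\Omega^1_M$ which sends $h\operatorname{dlog}^2(f\otimes g)$ to the class of $h^p\operatorname{dlog}^2(f\otimes g)$.

(d) (Jacobson [5].) If $\delta$ is a derivation and $y$ an element of a field of characteristic $p$, then $(\delta-y)^p=\delta^p-y^p-\delta^{p-1}(y)$ as operators. Here field elements act by multiplication.

The next theorem is a special case of the Bloch–Gabber–Kato theorem [3, Theorem 2.1]. The usual proof also uses (a)–(c), and our second step is an explicit form of Kato's factorization of logarithmic forms over extensions of degree prime to $p$ [6]. The deformation in the first step takes the place of the relative $K$-groups of semilocal rings used in [3].

**Theorem 4.2.** *If $\xi\in K_2(L)$ and $\operatorname{dlog}^2\xi=0$, then $\xi\in pK_2(L)$.*

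**Proof.** Let $a,b$ be a separating transcendence basis of $L/\mathbf k$. On any finite separable extension of $L(T)$ we have the commuting derivations
$$\delta_1=a\frac{\partial}{\partial a},\qquad\delta_2=b\frac{\partial}{\partial b},\qquad\partial_T=\frac{\partial}{\partial T},$$
and $\delta_i^p=\delta_i$. The operator $P_i=1-\delta_i^{p-1}$ is linear over $\ker\delta_i$, and $P_i\delta_i=\delta_iP_i=0$.

*Step 1: we deform $\xi$.* Write $\xi=\sum f_i\otimes g_i$ and put
$$\Xi=a\otimes b+\sum f_i\otimes(1-T^p+T^pg_i)\in K_2(L(T)).$$
Then $\operatorname{sp}_0\Xi=a\otimes b$ and $\operatorname{sp}_1\Xi=a\otimes b+\xi$. As $d(T^p)=0$, we have
$$\operatorname{dlog}^2\Xi=w\operatorname{dlog}^2(a\otimes b)\qquad\text{with }w\in L(T^p).$$
The function $w$ is regular with value $1$ at $T=0$. The same holds at $T=1$, because $\operatorname{dlog}^2\xi=0$. Hence $P_2w$ is also regular with value $1$ at both points.

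By (c), the form $(w^p-w)\operatorname{dlog}^2(a\otimes b)$ is exact. So $w^p-w=\delta_1y_2-\delta_2y_1$ for some $y_1,y_2\in L(T)$. Applying $P_1P_2$ gives $P_1P_2w=w^p$.

*Step 2: we write $\operatorname{dlog}^2\Xi$ using a single symbol.* Choose $\lambda$ with
$$\lambda^{p-1}=w^p/P_2w,$$
and put $\mu=w/\lambda$ and $M=L(T)(\lambda)$. By Kummer theory, $M/L(T)$ is Galois of some degree $m$ dividing $p-1$. The derivations $\delta_2$ and $\partial_T$ kill $\lambda^{p-1}$, hence they kill $\lambda$. Also $\partial_T\mu=0$. From $P_2w=\lambda\mu^p$ we get
$$P_2\mu=\frac{P_2w}{\lambda}=\mu^p,\qquad P_1\lambda=\frac{P_1P_2w}{\mu^p}=\lambda^p .$$
By (d), these equations say that $(\delta_2-\mu)^p=\delta_2-\mu$ and $(\delta_1-\lambda)^p=\delta_1-\lambda$. Therefore the elements
$$\alpha=\big(1-(\delta_1-\lambda)^{p-1}\big)\Big(\sum_{i=0}^{p-1}a^i\Big),\qquad \beta=\big(1-(\delta_2-\mu)^{p-1}\big)\Big(\sum_{i=0}^{p-1}b^i\Big)$$
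of $M$ satisfy
$$\delta_1\alpha=\lambda\alpha,\qquad\delta_2\beta=\mu\beta,\qquad\delta_2\alpha=\partial_T\alpha=\partial_T\beta=0.\tag{3}$$

Let $\tau\in\{0,1\}$. By Hensel's lemma, $M$ embeds into $L((T-\tau))$ over $L(T)$. Consider any such embedding. The $\delta_i$ act coefficientwise, since they do so on $L(T)$ and $M/L(T)$ is separable. The elements $\lambda$ and $\mu$ become power series with constant terms $j,l\in\{1,\dots,p-1\}$, where $jl\equiv1\pmod p$.

The operator $1-(\delta_1-j)^{p-1}$ fixes $a^j$ and kills the other $a^i$ with $0\le i<p$. So $\alpha$ is a power series with constant term $a^j$, and likewise $\beta$ has constant term $b^l$. In particular $\alpha\beta\neq0$, and for every such embedding
$$\operatorname{sp}_\tau(\alpha\otimes\beta)\equiv a\otimes b\pmod{pK_2(L)}.\tag{4}$$
Moreover, (3) gives
$$\operatorname{dlog}^2(\alpha\otimes\beta)=\lambda\mu\operatorname{dlog}^2(a\otimes b)=\operatorname{dlog}^2\Xi .$$

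*Step 3: we compare $T=0$ with $T=1$.* Put
$$\zeta=m\,\Xi-N(\alpha\otimes\beta)\in K_2(L(T)).$$
All conjugates of $\alpha\otimes\beta$ have differential symbol $\operatorname{dlog}^2\Xi$, and $\Omega^2_{L(T)}$ injects into $\Omega^2_M$. Hence $\operatorname{dlog}^2\zeta=0$ by (b). Lemma 2.4, applied on $\mathfrak X\times\mathbb A^1$, shows that the tame symbols of $\zeta$ in (a) are all $p$-th powers. By exactness, $\zeta\in K_2(L)+pK_2(L(T))$. Thus $\operatorname{sp}_0\zeta\equiv\operatorname{sp}_1\zeta$ modulo $pK_2(L)$.

On the other hand, (b) and (4) give $\operatorname{sp}_\tau N(\alpha\otimes\beta)\equiv m(a\otimes b)$ for $\tau=0,1$. So $\operatorname{sp}_0\zeta\equiv0$ and $\operatorname{sp}_1\zeta\equiv m\xi$. Since $m$ is prime to $p$, we conclude that $\xi\in pK_2(L)$. $\square$

## 5. The kernel of the regulator modulo $p^n$

The next proposition is a version of the classical fact that a holomorphic differential on a Mumford curve is determined by its residues along the edges.

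**Proposition 5.1.** *If $\omega\in\Omega^2_L$ is non-zero and has no poles on $\mathfrak U$, then $\operatorname{Res}_e\omega\ne0$ for some edge $e$.*

**Proof.** The function $x$ has a simple zero along each component of $\mathfrak X_\infty$, and $\operatorname{Res}_e$ commutes with multiplication by $x$. After multiplying $\omega$ by an integral power of $x$, we may assume that it has order at least $0$ along every component, and order exactly $0$ along some component $C$. Its poles then lie in other fibres, so it is regular at every point of $\mathfrak X_\infty$.

At the generic point of $C$, write $\omega=dx\wedge\theta$ with $\theta$ regular. The form $\theta$ is unique up to a multiple of $dx$. Hence its restriction $\rho$ to $C$ is a well-defined rational differential, and $\rho\ne0$ by the choice of $C$.

At a closed point $s\in C$, choose local parameters $t,u$ on $\mathfrak X$ such that $C$ is given by $t=0$, with $x=tu$ if $s$ is a double point and $x=t$ otherwise. Then $\omega=h\,dt\wedge du$ with $h$ regular at $s$. We may take $\theta=h\,du/u$ in the first case and $\theta=h\,du$ in the second. So the poles of $\rho$ are simple and lie at double points.

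A non-zero differential on a projective line has a pole. Let $s$ be a pole of $\rho$, and let $e=(C,s)$. Then $\omega_e=hu_z/u$ lies in $\mathbf f((z))[[x]]$, and its reduction modulo $x$ is the Laurent expansion of $\rho/dz$ at $s$. Therefore $\operatorname{Res}_e\omega$ is congruent modulo $x$ to the residue of $\rho$ at $s$. This residue is non-zero because the pole is simple. $\square$

**Proof of Theorem 1.3.** Write $V=H^0(\mathfrak U,K_{2,\mathfrak U})$. Suppose that $\xi\in V$ and that every $\{\xi\}(e)$ is a $p^n$-th power in $F$. We show that $\xi\in p^nV$ by induction on $n$, the case $n=0$ being trivial.

Let $n\ge1$. Every $\{\xi\}(e)$ has derivative zero, so by (2) all the residues $\operatorname{Res}_e(\operatorname{dlog}^2\xi)$ vanish. By (1) and Lemma 2.4, the form $\operatorname{dlog}^2\xi$ has no poles on $\mathfrak U$. It is therefore zero by Proposition 5.1, and Theorem 4.2 gives $\xi=p\eta$ with $\eta\in K_2(L)$.

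The tame symbols of $\eta$ along the prime divisors of $\mathfrak U$ are $p$-th roots of unity in fields of characteristic $p$. They are thus trivial, and $\eta\in V$ by (1). Since $\{\eta\}(e)^p=\{\xi\}(e)$ and $p$-th roots in $F$ are unique, every $\{\eta\}(e)$ is a $p^{n-1}$-th power. By induction $\eta\in p^{n-1}V$, so $\xi\in p^nV$. $\square$
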